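\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{criterion}{Criterion}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\begin{center}
\textbf{\Large K-Stability for Quiver Moduli}

\bigskip
Claude. Autonomous unpublished manuscript
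\end{center}

\begin{quote}{\small\scshape Abstract}
We prove that, for each dimension vector, all but finitely many Kronecker
moduli spaces are K-polystable and hence K\"ahler--Einstein. The bound on the
number of arrows is explicit, and the result extends to every quiver obtained
from a tree by repeating its arrows.
\end{quote}

\subsection*{Introduction}

Moduli spaces of quiver representations, taken with the canonical stability,
are a large source of Fano varieties \cite{FRS}. The basic examples are
Dr\'ezet's Kronecker moduli spaces $K(m;a,b)$, which parametrise semistable
$m$-tuples of linear maps $\IC^a\to\IC^b$ \cite{Drezet}. We study the question
of which of these varieties carry a K\"ahler--Einstein metric. Our main result
says that $K(m;a,b)$ does whenever
\[ m\geq 625\,(ab)^6 . \]
For given $a$ and $b$ this leaves finitely many values of $m$. We do not decide
those, and we have no reason to think that the bound is sharp.

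The statements about quivers are in Section~\ref{quivers}. They follow from a
theorem on GIT quotients of products of projective spaces, which is proved in
Section~\ref{quotients}. The proof compares each invariant valuation with its
value on the maximal minors. Two lemmas on these minors, given in
Section~\ref{minors}, yield the stability inequality up to an error which stays
bounded as $m$ grows. Section~\ref{weights} shows that the fluctuation of
highest weights improves the inequality by a term of order $\sqrt m$.

Some cases are covered by earlier work. For $a=1$ the Kronecker moduli spaces
are Grassmannians. When all entries of the dimension vector are one, quiver
moduli are toric, and the smooth ones are governed by the theorem of Wang and
Zhu \cite{WZ}. The closest general result is Delcroix's criterion for spherical
varieties \cite{Delcroix}, and like him we use the limit distribution of the
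highest weights in the anticanonical ring. Our varieties have a dense orbit but
are usually far from spherical, so there is no combinatorial list of invariant
valuations to check. The parallel question for moduli of vector bundles on
curves is studied, in rank two, in \cite{ranktwo}. To our knowledge, there was
no coprime pair $a,b\geq2$ for which $K(m;a,b)$ was known to be
K\"ahler--Einstein for infinitely many $m$.

Notation: the ground field is $\IC$. We write $S_\lambda$ for the Schur functor
of a partition $\lambda$, $\one$ for the vector $(1,\dots,1)$, and $|\cdot|$
for the Euclidean norm. A Fano variety is a projective klt variety with ample
anticanonical class.

\subsection*{K-stability}

Let $X$ be a Fano variety and $L$ an ample $\mathbb Q$-Cartier Weil divisor on
$X$. Let $v=\ord_E$ for a prime divisor $E$ over $X$, and let $A(v)$ be its log
discrepancy. For a nonzero $s\in H^0(X,kL)$ put $v(s)=v(\dv s)$. The subspaces
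$\{v\geq t\}$ filter $H^0(X,kL)$. Denote the jumping numbers of this
filtration, with multiplicities, by $a_1,\dots,a_{h_k}$, where
$h_k=h^0(X,kL)$.

\begin{definition}
The \emph{expected order of vanishing} of $L$ along $v$ is
\[ S(L;v)=\lim_k\frac{a_1+\dots+a_{h_k}}{k\,h_k}, \]
where $k$ runs through sufficiently divisible integers.
\end{definition}

The limit exists, and $S(mL;v)=mS(L;v)$; see \cite{BJ}. We use K-polystability
only through Zhuang's equivariant form \cite[Corollary 4.14]{Zhuang} of the
valuative criterion of Fujita and Li.

\begin{criterion}
Let a connected reductive group $\Gamma$ act on a Fano variety $X$. Suppose
that $A(v)>S(-K_X;v)$ for every $\Gamma$-invariant valuation $v=\ord_E$. Then
$X$ is K-polystable.
\end{criterion}

A K-polystable Fano manifold has a K\"ahler--Einstein metric \cite{CDS,Tian}.
A singular K-polystable Fano variety has a weak one \cite{LXZ}.

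\section{Example: moduli of quiver representations}\label{quivers}

Let $Q$ be a quiver whose underlying graph is a tree with at least one edge.
The orientation is arbitrary. Let $Q^{(m)}$ be obtained by replacing each arrow
with $m$ parallel arrows. Fix a dimension vector $d$ with positive entries and
put
\[ N=\sum_{(i\to j)\in Q}d_id_j . \]
The group $\prod_i\GL_{d_i}$ acts on the space of representations of $Q^{(m)}$
of dimension $d$. The determinant of this action is a character, and it defines
the \emph{canonical stability}. We denote by $M(Q^{(m)},d)$ King's moduli space
\cite{King} of semistable representations for this stability.

\begin{theorem}\label{tree}
If $m\geq625N^6$, then $M(Q^{(m)},d)$ is a K-polystable Fano variety.
\end{theorem}

\begin{proof}
For an arrow $e\colon i\to j$ of $Q$ put $V_e=\Hom(\IC^{d_i},\IC^{d_j})$. This
is an irreducible representation of $G=\prod_i\SL_{d_i}$. The representation
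space of $Q^{(m)}$ is $\bigoplus_eV_e^{\oplus m}$. Since $Q$ is a tree, the
centre of $\prod_i\GL_{d_i}$ rescales the summands $V_e^{\oplus m}$
independently. Hence the semi-invariants whose weight is the $k$-th power of
the canonical character are the $G$-invariants of degree $km\dim V_e$ in the
$e$-th summand, for each $e$. They form a Veronese subring of the ring $R$ of
Section~\ref{quotients}. So Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}
For $m\geq625(ab)^6$ the Kronecker moduli space $K(m;a,b)$ is K-polystable. If
moreover $a$ and $b$ are coprime, it is a K\"ahler--Einstein Fano manifold.
\end{corollary}

\begin{proof}
Take for $Q$ a single arrow. In the coprime case all semistable representations
are stable, so the moduli space is smooth.
\end{proof}

\begin{remark}
Theorem~\ref{tree} does not hold for all acyclic quivers. Take the arrows
$1\to2$, $2\to3$, $1\to3$, each repeated $m\geq2$ times, and $d=(1,1,1)$. Call
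the three sets of coordinates $x_i$, $y_j$, $z_l$. The functions $x_iy_j$ and
$z_l$ embed the moduli space as the cone with vertex $\IP^{m-1}$ over the Segre
variety $\IP^{m-1}\times\IP^{m-1}$. The substitutions
$z_l\mapsto z_l+\sum c_{lij}x_iy_j$ form a normal unipotent subgroup of its
automorphism group. K-polystable Fano varieties have reductive automorphism
groups \cite{ABHX}, so this cone is not K-polystable.
\end{remark}

\section{Quotients of products of projective spaces}\label{quotients}

Let $G$ be a connected semisimple group with irreducible representations
$V_1,\dots,V_n$. Put $N_e=\dim V_e$ and $N=\sum_eN_e$. For $m>N$ consider the
space of tuples of matrices
\[ W=\bigoplus_{e=1}^n\Hom(\IC^m,V_e). \]
Let $R_k$ be the space of $G$-invariant polynomials on $W$ which are
homogeneous of degree $kN_e$ in the $e$-th summand, for each $e$. We set
\[ R=\bigoplus_{k\geq0}R_k,\qquad X=\Proj R . \]
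Thus $X$ is the GIT quotient of $\prod_e\IP(V_e^{\oplus m})$ by $G$ for the
anticanonical linearisation. The group $\Gamma=(\GL_m)^n$ acts on $W$, $R$ and
$X$.

\paragraph{The minors.}
Choose bases of the $V_e$. Let $\Delta_e$ be the determinant of the first $N_e$
columns of the $e$-th matrix, and put $\Delta=\prod_e\Delta_e\in R_1$. The
translates of $\Delta$ span an irreducible $\Gamma$-module
\[ \mathfrak d\cong\bigotimes_e\Lambda^{N_e}\IC^m\subset R_1 . \]
Its zero set in $W$ is the complement of the set $W^\circ$ of tuples of
surjective maps. Let $X^\circ\subset X$ be the complement of its zero set in
$X$. Both $W^\circ$ and $X^\circ$ are single $\Gamma$-orbits.

\paragraph{Highest weights.}
A \emph{weight of level $k$} is a vector
$\lambda=(\lambda^1,\dots,\lambda^n)\in\IZ^N$ whose block
$\lambda^e\in\IZ^{N_e}$ is a partition of $kN_e$, for each $e$. Write
$S_\lambda V=\bigotimes_eS_{\lambda^e}V_e$ and
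$\Gamma_\lambda=\bigotimes_eS_{\lambda^e}\IC^m$. Cauchy's formula gives
\begin{equation}\label{cauchy}
 R_k=\bigoplus_{\lambda\text{ of level }k}(S_\lambda V^*)^G\otimes\Gamma_\lambda .
\end{equation}
Here $u\otimes w$ is the function $x\mapsto u(S_\lambda(x)w)$. Let
$M_\lambda\subset R_k$ be the space of highest weight vectors of weight
$\lambda$, and let $d(\lambda)=\dim\Gamma_\lambda$. If $\lambda\in\IZ^N$ is not
a weight, we set $M_\lambda=0$ and $d(\lambda)=0$.

We have $M_\lambda\cong(S_\lambda V^*)^G$,
$M_\lambda M_\mu\subset M_{\lambda+\mu}$ and $\Delta\in M_\one$. The group $G$
acts trivially on each $\det V_e$. Comparing dimensions, we get
\begin{equation}\label{shift}
 M_{\lambda+\one}=\Delta\cdot M_\lambda\qquad\text{for every weight }\lambda .
\end{equation}

\begin{theorem}\label{main}
If $m\geq625N^6$, then $X$ is a K-polystable Fano variety.
\end{theorem}

\begin{proof}
By Lemma~\ref{lct}, $X$ is a Fano variety with $-K_X=mL$, where
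$H^0(X,kL)=R_k$. Let $v=\ord_E$ be a $\Gamma$-invariant valuation. We check the
inequality of the Criterion.

\step{Comparison with the minors.}
The subspaces $\{v\geq t\}\subset R_k$ are $\Gamma$-submodules. Hence $v$ is
constant on the nonzero elements of each irreducible submodule. Put
$c=v(\Delta)$. The centre of $v$ is a proper closed invariant subset of $X$, so
it misses the dense orbit $X^\circ$. Therefore $c>0$. Lemma~\ref{lct} gives
\begin{equation}\label{A}
 A(v)\geq(m-N+1)\,c .
\end{equation}

Let $0\neq s\in R_k$ with $k\geq1$, and let $U$ be the $\Gamma$-module
generated by $s$. Then $v\geq v(s)$ on $U$. By Lemma~\ref{power}, some power
$\Delta^{lk}$ with $l\geq1$ is a sum of products of $l$ elements of $U$. So
$lkc\geq l\,v(s)$, that is,
\begin{equation}\label{T}
 v(s)\leq kc\qquad\text{for all }0\neq s\in R_k .
\end{equation}
This alone gives $S(-K_X;v)\leq mc$. We have to lower this bound by more than
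$(N-1)c$.

\step{Sections of smaller order.}
Choose $j\geq1$ such that $jL$ is very ample. Some section of $jL$ has order
zero along $v$, so $v$ is zero on some irreducible submodule of $R_j$. Let
$u\in M_\nu$ be a highest weight vector of this submodule, and put
\[ \eta=\nu-j\one,\qquad z=u/\Delta^j . \]
The rational function $z$ satisfies $v(z)=-jc$. For a weight $\lambda$ of level
$k$ and an integer $t\geq1$, equation \eqref{shift} shows that
\[ u^tM_{\lambda-t\eta}\subset M_{\lambda+tj\one}=\Delta^{tj}M_\lambda . \]
Thus $z^tM_{\lambda-t\eta}$ is a subspace of $M_\lambda$. Since
$M_{\lambda-t\eta}\subset R_k$, inequality \eqref{T} shows that every nonzero
element of this subspace has order at most $kc-tjc$. Consequently, at least
$\dim M_{\lambda-t\eta}$ of the jumping numbers of $v$ on $M_\lambda$ are at
most $kc-tjc$.

\step{The expected order.}
The jumping numbers $a_1,\dots,a_{h_k}$ on $R_k$ are those on the spaces
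$M_\lambda$, each repeated $d(\lambda)$ times. All of them are at most $kc$.
Hence
\begin{align*}
 \sum_i(kc-a_i)
 &\geq jc\sum_{t\geq1}\#\{i\mid a_i\leq kc-tjc\}\\
 &\geq jc\sum_{t\geq1}\sum_\lambda d(\lambda)\dim M_{\lambda-t\eta}
 \;=\;jc\sum_{t\geq1}\sum_\mu d(\mu+t\eta)\dim M_\mu ,
\end{align*}
where $\lambda$ and $\mu$ run through the weights of level $k$. We divide by
$kh_k$ and apply Lemma~\ref{gain}. This gives
\[ c-S(L;v)\geq\frac{c}{25N^2\sqrt m}. \]
By assumption $\sqrt m\geq25N^3$. Using $c>0$ and \eqref{A}, we obtain
\[ S(-K_X;v)\leq\Bigl(m-\frac{\sqrt m}{25N^2}\Bigr)c\leq(m-N)\,c<A(v). \qedhere \]
\end{proof}

\section{The maximal minors}\label{minors}

We keep the notation of Section~\ref{quotients} and assume only $m>N$. The
following results on singularities will be used.
\begin{itemize}
\item[(a)] On the space of $p\times m$ matrices with $p\leq m$, the ideal of
$p\times p$ minors has log canonical threshold $m-p+1$. This is due to Johnson;
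see \cite{Docampo}.
\item[(b)] The quotient of an affine variety with rational singularities by a
reductive group has rational singularities \cite{Boutot}.
\item[(c)] Klt singularities are rational, and Gorenstein rational
singularities are canonical. A pair is klt if and only if its crepant pullback
to a finite normal cover is klt \cite[5.20, 5.22, 5.24]{KM}.
\end{itemize}

\begin{lemma}\label{lct}
The variety $X$ is Fano. The class $L=\mathcal O_X(1)$ satisfies $-K_X=mL$ and
$H^0(X,kL)=R_k$. Every $\Gamma$-invariant valuation $v=\ord_E$ satisfies
\[ A(v)\geq(m-N+1)\,v(\Delta). \]
\end{lemma}

\begin{proof}
Let $\widehat G\subset\prod_e\GL(V_e)$ be generated by the image of $G$ and the
scalars in each factor. Let $H\subset\widehat G$ be the kernel of the character
$\det=\prod_e\det_e$. Then $H$ is reductive and $R=\IC[W]^H$. Put $Z=\Spec R$.
By (b), it is normal and Cohen--Macaulay.

Let $Z^\circ\subset Z$ be the complement of the zero set of $\mathfrak d$. The
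open set $\{\Delta\neq0\}\subset W$ is the product of $\prod_e\GL(V_e)$ with an
affine space, and its $\Gamma$-translates cover $W^\circ$. It follows that
$W^\circ\to Z^\circ$, $W^\circ\to X^\circ$ and $Z^\circ\to X^\circ$ are
principal bundles for $H$, $\widehat G$ and $\IC^*$, respectively.

\step{A cyclic cover.}
Put $r=m-N+1\geq2$. The ideal generated by $\mathfrak d$ on $W$ is a product of
ideals of maximal minors in disjoint sets of variables. By (a), its log
canonical threshold is $\min_e(m-N_e+1)\geq r$. Its zero set has codimension at
least two. Choose general elements $f_1,\dots,f_r\in\mathfrak d$ and an integer
$q\geq2$. Apply Bertini's theorem on a log resolution of the ideal. It shows
that the divisors $\dv f_i$ are reduced and without common components, and that
\[ \Bigl(W,\ (1-\tfrac1q)\sum_i\dv f_i\Bigr) \]
is klt.

The complete intersection $W'=\{z_i^q=f_i\text{ for all }i\}\subset W\times\IC^r$
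is regular in codimension one, hence normal. By the ramification formula and
(c) it is klt, so it has rational singularities. Let $H$ act trivially on the
$z_i$. By (b),
\[ Z'=W'\git H=\{z_i^q=f_i\text{ for all }i\}\subset Z\times\IC^r \]
has rational singularities. In particular $Z'$ is normal.

Suppose that some $f_i$ vanishes to order at least two along a prime divisor of
$Z$, or that two of the $f_i$ vanish along it. At a point of $Z'$ over the
generic point of this divisor, the $r$ equations of $Z'$ are then linearly
dependent modulo the square of the maximal ideal. This contradicts normality.
Hence $\sum_i\dv f_i$ is reduced on $Z$ as well. Since $r\geq2$, the complements
of $Z^\circ$ and $X^\circ$ have codimension at least two.

\step{The canonical class.}
On $X^\circ$, the class $L$ is the line bundle associated with the character
$\det$, and the sections of $kL$ are the elements of $R_k$. The determinant of
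the action of $\widehat G$ on $W$ is $\det^m$, and that of its adjoint action
is trivial. Hence $-K_X=mL$ and $K_Z=0$. We get these identities first on
$X^\circ$ and $Z^\circ$, and then everywhere by the codimension estimate. Thus
$Z$ is Gorenstein, and so is the complete intersection $Z'\subset Z\times\IC^r$.

\step{Descent.}
By (c), $Z'$ is canonical. The ramification formula now shows that
$(Z,(1-\frac1q)\sum_i\dv f_i)$ is klt. Choose $l$ such that $lL$ is Cartier.
The punctured cone $Z\setminus\{0\}$ is a finite cover of the $\IC^*$-bundle on
$X$ attached to $lL$, and this cover is \'etale over $X^\circ$. By (c) again,
\[ \Bigl(X,\ (1-\tfrac1q)\sum_i\dv f_i\Bigr) \]
is klt. In particular $X$ is a Fano variety. If $v$ is $\Gamma$-invariant, then
$v(f_i)=v(\Delta)$, because $\mathfrak d$ is irreducible. So
$A(v)>(1-\frac1q)\,r\,v(\Delta)$, and we let $q$ tend to infinity.
\end{proof}

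The next lemma is the only place where the irreducibility of the $V_e$ is used.
It rests on a classical fact: a vector fixed by an irreducible subgroup has a
closed orbit (Luna \cite{Luna}, Kempf and Ness \cite{KN}).

\begin{lemma}\label{power}
Let $k\geq1$ and let $U\subset R_k$ be a nonzero $\Gamma$-submodule. Then there
is an $l\geq1$ such that $\Delta^{lk}$ is a sum of products of $l$ elements of
$U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is irreducible. By \eqref{cauchy},
$U=u\otimes\Gamma_\lambda$ for a nonzero $G$-invariant vector
$u\in S_\lambda V^*$. Choose Hermitian metrics on the $V_e$ which are invariant
under a maximal compact subgroup of $G$. The linear form
$\xi\mapsto\langle\xi u,u\rangle$ on $\bigoplus_e\mathfrak{sl}(V_e)$ is
invariant under this subgroup. By Schur's lemma it is zero. So $u$ is a
critical point of the norm on its orbit under $\prod_e\SL(V_e)$, and this orbit
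is closed by \cite{KN}. Hence there is a $\prod_e\SL(V_e)$-invariant polynomial
$P$ on $S_\lambda V^*$, homogeneous of some degree $l\geq1$, with $P(u)=1$.

For $x\in W$ let $g=(g_1,\dots,g_n)$, where $g_e$ is the square matrix formed
by the first $N_e$ columns of the $e$-th component of $x$. As functions of $x$,
the coordinates of $u\circ S_\lambda(g)\in S_\lambda V^*$ belong to $U$. The
polynomial $P(u\circ S_\lambda(g))$ equals $1$ on $\prod_e\SL(V_e)$, and it is
homogeneous of degree $lkN_e$ in $g_e$. Therefore it equals
$\prod_e(\det g_e)^{lk}=\Delta^{lk}$.
\end{proof}

\section{The distribution of highest weights}\label{weights}

Let $\mathfrak h\subset\IR^N$ be the space of vectors with sum zero in each
block. Call such a vector \emph{dominant} if each block is nonincreasing. The
dominant vectors form a cone which contains no line. For dominant
$\alpha\in\mathfrak h\cap\IZ^N$ put
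\[ B_\alpha=\Delta^{-k}M_{k\one+\alpha},\qquad
   d_0(\alpha)=\dim S_{k\one+\alpha}V, \]
where $k$ is any integer for which $k\one+\alpha$ is a weight. Neither depends
on $k$; for $B_\alpha$ this is \eqref{shift}. Write $[\delta]$ for the Dirac
mass at $\delta\in\mathfrak h$.

The following lemma is a standard construction of a Duistermaat--Heckman
measure. We include the proof because we need the bound on the degree.

\begin{lemma}\label{measure}
There is an integer $0\leq D\leq N^2-1$ such that the measures
\[ \varpi_k=k^{-D}\sum_\alpha d_0(\alpha)\dim B_\alpha\cdot[\alpha/k] \]
converge, against continuous functions with compact support, to a nonzero
measure $\varpi$ on $\mathfrak h$. It satisfies
$\varpi(t\Omega)=t^D\varpi(\Omega)$ for all $t>0$ and all Borel sets $\Omega$.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_\lambda M_\lambda$ of highest weight vectors is finitely
generated \cite[Theorem 9.4]{Grosshans}. Hence so is
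$B=\bigoplus_\alpha B_\alpha$, which is the degree zero part of its
localisation at $\Delta$. Highest weight vectors depend only on the first $N_e$
columns of the $e$-th matrix. So $B$ embeds into the ring of functions on the
quotient of $\prod_e\SL_{N_e}$ by a maximal unipotent subgroup. This gives
\[ \dim B\leq\sum_e\tfrac12(N_e-1)(N_e+2). \]

Since $B_0=\IC$, we can choose homogeneous generators of nonzero weight. The
monomials in these generators which lie outside an initial ideal form a basis
of $B$. This basis is a finite disjoint union of pieces, each consisting of a
fixed monomial times all monomials in some subset $I$ of the generators. Here
$\#I\leq\dim B$.

By Weyl's dimension formula, $d_0$ is given on each piece by a nonzero
polynomial with nonnegative coefficients in the exponents. Its degree $\ell$ is
at most $\sum_e\frac12N_e(N_e-1)$. Divide the contribution of the piece to
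$k^D\varpi_k$ by $k^{\#I+\ell}$. We obtain Riemann sums for the measure on
$\IR_{\geq0}^I$ whose density is the top degree part of this polynomial, pushed
forward along a proper linear map $\IR_{\geq0}^I\to\mathfrak h$. The limit is
nonzero and homogeneous of degree $\#I+\ell$. Take for $D$ the largest of these
degrees. Then $D\leq\sum_e(N_e^2-1)\leq N^2-1$.
\end{proof}

\begin{lemma}\label{gain}
Assume $m\geq625N^6$. Let $\nu$ be a weight of level $j\geq1$ and put
$\eta=\nu-j\one$. Then
\[ \liminf_{k\to\infty}\ \frac{j}{k\,h_k}\sum_{t\geq1}\
   \sum_{\mu\text{ of level }k}d(\mu+t\eta)\dim M_\mu
   \ \geq\ \frac1{25N^2\sqrt m}. \]
\end{lemma}

\begin{proof}
For an index $i$ in the $e$-th block put $p_i=m-N_e$. Define a function on
$\mathfrak h$ by
\[ f(\delta)=\prod_{i=1}^N\max(1+\delta_i,0)^{p_i}. \]
It is continuous, compactly supported and log-concave, and $f\leq f(0)=1$. Put
$y=\eta/j$ and $\sigma_0=1/\sqrt m$. The vector $y$ is dominant. The entries of
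$\one+y=\nu/j$ are nonnegative with sum $N$, and $y$ is orthogonal to $\one$.
Hence $|y|\leq N$.

\step{Passing to the limit.}
Let $\mu=k\one+\alpha$ be a weight. Weyl's formula gives
\[ d(\mu)=C\,d_0(\alpha)\prod_e\prod_{i=1}^{N_e}\prod_{l=N_e+1}^m(\mu^e_i+l-i), \]
where $C>0$ depends only on $m$ and the $N_e$. With $p=\sum_ip_i$, the triple
product is at least $k^pf(\alpha/k)$. It equals $k^p(f(\alpha/k)+O(1/k))$,
uniformly in $\mu$. By \eqref{cauchy} and Lemma~\ref{measure},
\[ h_k=Ck^{p+D}\Bigl(\int f\,d\varpi+o(1)\Bigr). \]
The integral is positive, because $\varpi$ is nonzero and homogeneous and $f$
is positive near $0$.

Now let $\alpha\in\mathfrak h\cap\IZ^N$ be dominant with
$f((\alpha+t\eta)/k)>0$. The last entry of each block of $\eta$ is nonpositive.
So both $k\one+\alpha+t\eta$ and $k\one+\alpha$ are weights. Moreover
$d_0(\alpha+t\eta)\geq d_0(\alpha)$, since $\eta$ is dominant. It follows that
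\[ \sum_\mu d(\mu+t\eta)\dim M_\mu\ \geq\
   Ck^{p+D}\int f\Bigl(\delta+\frac{tj}{k}\,y\Bigr)\,d\varpi_k(\delta). \]
We multiply by $j/k$ and sum over $1\leq t\leq\sigma_0k/j$. The resulting
integrands are Riemann sums. They converge uniformly and have their supports in
a fixed compact set. So the lower limit in the lemma is at least
\begin{equation}\label{ratio}
 \frac{\int\!\int_0^{\sigma_0}f(\delta+\sigma y)\,d\sigma\,d\varpi(\delta)}
      {\int f\,d\varpi}.
\end{equation}

\step{Concentration.}
Log-concavity gives $f(\delta)^{1/2}\leq f(\delta/2)$. By the homogeneity of
$\varpi$, we get $\int f^{1/2}d\varpi\leq2^D\int f\,d\varpi$. Let
$\Omega=\{f\geq\exp(-2N^2)\}$. Then
\[ \int_{\mathfrak h\setminus\Omega}f\,d\varpi
   \leq\exp(-N^2)\,2^{N^2-1}\int f\,d\varpi\leq\frac12\int f\,d\varpi . \]
So $\Omega$ carries at least half of the mass of $f\varpi$.

\step{Translation.}
Put $\psi(x)=x-\log(1+x)$. Each block of $\delta\in\mathfrak h$ has sum zero,
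so
\[ -\log f(\delta)=\sum_ip_i\,\psi(\delta_i)\qquad\text{whenever }f(\delta)>0 . \]
We have $x^2/3\leq\psi(x)\leq x^2$ for $|x|\leq\frac12$, and
$\psi(x)\geq\frac1{12}$ for all other $x>-1$. The assumption on $m$ gives
$0.99\,m\leq p_i\leq m$ and $p_i>24N^2$.

Let $\delta\in\Omega$. Then $|\delta_i|\leq\frac12$ for all $i$, and hence
$|\delta|^2\leq6N^2/(0.99\,m)$. Therefore
\[ |\delta|\leq\frac{5N}{2\sqrt m},\qquad
   |\delta+\sigma_0y|\leq\frac{7N}{2\sqrt m}\leq\frac12 . \]
With $\kappa=\frac{49}4N^2$, this yields
$f(\delta+\sigma_0y)\geq\exp(-\kappa)$. For $0\leq\sigma\leq\sigma_0$,
log-concavity and $f\leq1$ give
\[ f(\delta+\sigma y)\geq
   f(\delta)^{1-\sigma/\sigma_0}f(\delta+\sigma_0y)^{\sigma/\sigma_0}
   \geq f(\delta)\exp(-\kappa\sigma/\sigma_0). \]
We integrate over $\Omega\times[0,\sigma_0]$ and find that \eqref{ratio} is at
least
\[ \frac{\sigma_0\,(1-\exp(-\kappa))}{2\kappa}
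   =\frac{1-\exp(-\kappa)}{24.5\,N^2\sqrt m}
   \geq\frac1{25N^2\sqrt m}. \qedhere \]
\end{proof}

\end{document}
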